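# A short proof that pessimistic Stackelberg equilibria are inapproximable with two followers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader commits to a mixed strategy, and the followers then play the pure Nash equilibrium that is worst for her. Coniglio, Gatti and Marchesi showed that the leader's problem is strongly NP-complete with two followers and, unless P = NP, not in Poly-APX with three. They used two separate reductions and left approximability with two followers open. We prove both theorems and settle the open case with one short reduction from Vertex Cover. In it the two followers have identical payoffs, and one of them has only three actions.

## 1. The problem and the result

A normal-form game has one leader and $n-1$ followers, and is given by explicit tables of rational payoffs. The leader commits to a mixed strategy $x$ in her simplex $\Delta$. Taking expectations over $x$ gives a game among the followers. Throughout, *equilibrium* means a pure Nash equilibrium of that game. Put

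$$
f(x)=\text{the leader's least expected payoff over all equilibria at }x,
\qquad
\mathrm{OPT}=\sup_{x\in\Delta}f(x),
$$

with $f(x)=-\infty$ if there is no equilibrium. The decision problem is:

> **Threshold.** Given a game and a rational $K$, is there an $x\in\Delta$ with $f(x)\ge K$?

### Previous results

With one follower, OPT can be computed in polynomial time [10]. For more followers, the best results I know are those of Coniglio, Gatti and Marchesi [3, 4]. Theorem numbers and descriptions of proofs refer to the arXiv version of [4].

* **[4, Theorem 1].** Threshold is strongly NP-complete, even for $n=3$. The reduction is from Independent Set. It uses a gadget whose equilibria are all diagonal, penalty payoffs for edges, an optimisation of the leader's probabilities, and a separate analysis of actions played with small probability.
* **[4, Theorem 2].** Unless P = NP, maximising $f$ is not in Poly-APX, even for $n=4$. That is, no polynomial-time algorithm achieves a ratio polynomial in the input size. The reduction is from 3-SAT. It uses three followers, each with eight actions per clause and one more, and twelve rules to define the payoffs.

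Approximability for $n=3$ is left open in the conclusions of [4]; see also [2, Table 1]. I know of no later resolution and no simpler proof of either theorem.

If the followers may play mixed strategies, inapproximability for $n=3$ is known [1]. That result rests on the hardness of optimising over mixed equilibria. It does not apply here, where $f(x)$ can be evaluated by inspection.

### What is new

**Theorem.** *Fix $n\ge3$.*

*(a) Threshold is strongly NP-complete for $n$-player games.*

*(b) Fix $0<\delta<1$, and consider $n$-player games in which the leader's payoffs are at least 1 and every commitment has an equilibrium. Unless P = NP, no polynomial-time algorithm finds an $x$ with*
$$f(x)\ge \mathrm{OPT}\big/2^{N^{1-\delta}}$$
*in all such games of sufficiently large bit length $N$. In particular, the problem is not in Poly-APX.*

*Both hardness statements hold even if all followers have identical payoffs and the supremum is attained.*

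Part (a) is Theorem 1 of [4]. Part (b) contains Theorem 2 of [4] and adds the case $n=3$. The restriction to followers with identical payoffs is also new.

The proof uses two outside facts. Deciding whether a graph has a vertex cover of size at most $k$ is NP-complete [8]. Linear programs with rational data can be solved in polynomial time [9].

### The idea, and credit

A profile fails to be an equilibrium when *some* deviation is profitable. So one follower with two deviations already expresses the condition "one end of this edge or the other is in the cover". We make one profile per edge bad for the leader and give her the top payoff everywhere else. It then does not matter which of the other profiles are equilibria, so no gadget is needed to control them.

Encoding a set by the coordinates of $x$ above a threshold is a known device, used in [4, 6]. Conitzer and Sandholm [5] used vertex covers and an outside option to prove hardness in other commitment models. The certificates in Section 3 refine the "outcome configurations" of [4].

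## 2. Hardness

Let $G=(V,E)$ be a graph with at least one edge, and let $1\le k\le |V|$ and $M\ge2$ be integers. Order the two ends of each edge arbitrarily.

**The game.** The leader picks a vertex. Follower 1 picks an edge. Follower 2 has three actions: *bet on the first end* of that edge, *bet on the second end*, or *pass*.

| Follower 2 | Each follower gets | The leader gets |
|---|---|---|
| passes | $1$ | $1$ |
| bets | $k+1$ if the chosen end is the leader's vertex, and $0$ otherwise | $M$ |

For $n>3$, add $n-3$ followers who have one action each and the same payoff as the other followers.

For a commitment $x$, let
$$H(x)=\Bigl\{v\in V:\ x_v>\frac1{k+1}\Bigr\}.$$

**Lemma.** *If $H(x)$ is a vertex cover, then $f(x)=M$. Otherwise $f(x)=1$.*

*Proof.* An equilibrium exists, since any profile that maximises the followers' common expected payoff is one. Hence $f(x)=1$ if some profile $(e,\text{pass})$ is an equilibrium, and $f(x)=M$ otherwise.

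At $(e,\text{pass})$, follower 1 gains nothing by changing the edge. Follower 2 gains by betting on an end $v$ of $e$ exactly when $(k+1)x_v>1$. So $(e,\text{pass})$ is an equilibrium exactly when $e$ has no end in $H(x)$. ∎

Since the coordinates of $x$ sum to 1, we always have $|H(x)|\le k$. Conversely, if $C$ is a vertex cover with $|C|\le k$, then the uniform distribution $x$ on $C$ has $H(x)=C$. Therefore

$$
\max_{x\in\Delta}f(x)=
\begin{cases}
M&\text{if $G$ has a vertex cover of size at most $k$,}\\
1&\text{otherwise.}
\end{cases}
\tag{1}
$$

**Hardness in (a).** Take $K=M=2$. The game has $3n|V||E|$ payoff entries, each an integer between $0$ and $|V|+1$. By (1), Threshold is strongly NP-hard. ∎

**Proof of (b).** We only need $M$ to exceed the approximation ratio. Let $s=|V|+|E|$, fix an integer $c\ge 2/\delta$, and take $M=2^{s^c}$. The game can be built in polynomial time, and its bit length satisfies $s\le N=O(s^{c+2})$. Since $(c+2)(1-\delta)<c$, we have $2^{N^{1-\delta}}<M$ for all large $s$.

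By (1), an algorithm as in (b) then returns an $x$ with $f(x)>1$ exactly when $G$ has a vertex cover of size at most $k$. By the Lemma, testing whether $H(x)$ is a cover decides Vertex Cover in polynomial time. ∎

## 3. Membership in NP

The membership argument in [4] checks one equilibrium at one commitment. A lower bound on $f$ must control all equilibria, and the witness must have polynomial size, so we give a full proof.

For a profile $a$ of the followers, let $u_a(x)$ be the leader's expected payoff. Let $D_a$ be the set of expected gains from the followers' unilateral deviations from $a$. All of these are linear functions of $x$. The profile $a$ is an equilibrium exactly when $g(x)\le0$ for all $g\in D_a$.

A *certificate* consists of a nonempty set $S$ of profiles and one gain $g_a\in D_a$ for each $a\notin S$. Its *cell* is the set of $x\in\Delta$ such that

$$
g(x)\le0\quad(a\in S,\ g\in D_a),
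\qquad
g_a(x)>0\quad(a\notin S).
\tag{2}
$$

On this cell the set of equilibria is exactly $S$, so $f=\min_{a\in S}u_a$ there. Every $x$ that has an equilibrium lies in some cell. Thus the answer to Threshold is yes exactly when, for some certificate, there is an $x\in\Delta$ that satisfies (2) and

$$u_a(x)\ge K\quad(a\in S).\tag{3}$$

The payoff tables are explicit, so the certificate and this system have polynomial size. To test the system, replace each $g_a(x)>0$ by $g_a(x)\ge t$, add $t\le1$, and maximise $t$. The system has a solution exactly when this linear program is feasible and has a positive optimum.

Hence Threshold is in NP, and the Theorem is proved. ∎

## 4. Remarks

None of these remarks is needed for the Theorem.

**Normalisations.** The paper [4] assumes, without loss of generality, that all payoffs are at least 1 and that all players have equally many actions. For the first condition, add 1 to the followers' payoffs. For the second, duplicate actions until every player has $s$ of them. Copies of a follower's action do not change $f$, and copies of a leader's action matter only through their total probability, so (1) still holds. The game now has $O(s^n)$ entries, and the proof of (b) works with $c\ge n/\delta$.

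**Zero payoffs.** If the leader's payoffs may be zero, replace her payoffs $1$ and $M$ by $0$ and $1$. It is then NP-hard to distinguish $\mathrm{OPT}=1$ from $\mathrm{OPT}=0$. So no approximation ratio at all is achievable unless P = NP.

**The question "is $\mathrm{OPT}\ge K$?"** This differs from Threshold when the supremum is not attained, but it is also strongly NP-complete. Hardness follows from (1).

For membership, there are finitely many cells, so $\mathrm{OPT}\ge K$ exactly when $\sup_X f\ge K$ for some nonempty cell $X$. Nonemptiness is tested as in Section 3, without (3). The closure of a nonempty cell is obtained by weakening the strict inequalities in (2). Indeed, if $y\in\Delta$ satisfies the weakened system and $z\in X$, then $(1-\lambda)y+\lambda z\in X$ for $0<\lambda\le1$. Hence $\sup_X f$ is the maximum of $\min_{a\in S}u_a$ over an explicit polytope, which is a linear program.

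**An exact algorithm.** Enumerating all certificates therefore computes OPT in time $2^{\mathrm{poly}(N)}$. Suppose OPT is finite. Solving (2)–(3) for each certificate with $K=\mathrm{OPT}$ finds an optimal commitment if there is one. Taking $K=\mathrm{OPT}-\alpha$, for a rational $\alpha>0$, finds a commitment within $\alpha$ of the supremum. This recovers the exponential-time guarantees of [4, Section 6] using only linear programs.

**The wording of the decision problem.** In [4] the question is whether there is a pessimistic leader-follower equilibrium in which the leader gets at least $K$. The membership argument there does not require the commitment to be optimal, and we have followed that reading. If one also demands that the commitment attain the supremum, our hardness proof is unchanged, because (1) is a maximum. That variant, however, is not in NP unless NP = coNP.

To see this, add an isolated vertex $w$ to $G$. When follower 2 bets, pay the leader 2 if she picks $w$ and 1 otherwise. Then $f(x)=1+x_w$ on the relatively open set
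$$U=\{x\in\Delta: H(x)\text{ is a vertex cover}\},$$
and $f(x)=1$ elsewhere. The pure strategy $w$ is not in $U$, so every point of $U$ can be improved by moving slightly towards $w$. Thus the supremum, which is at least 1, is attained exactly when $U$ is empty. This happens exactly when $G$ has no cover of size at most $k$. So the variant is coNP-hard already for $K=1$, and a coNP-hard problem lies in NP only if NP = coNP [7].

**Polymatrix games.** In a polymatrix game, each player's payoff is a sum of terms, each depending on her own action and that of one other player. Inapproximability in this class is known for three followers [6; 2, Table 1]. A small change to our game gives it for two.

Let follower 2 pass or bet on *any* vertex. She is paid as before, minus $k+1$ if she bets on a vertex outside follower 1's edge. Follower 1 always gets 0, and the leader is paid as before. This is a polymatrix game with $O(s^2)$ entries. Its equilibria are the pairs consisting of an edge and a best reply to it. A bet outside the edge pays at most 0, so it is never a best reply. The Lemma, equation (1) and the proof of (b) therefore carry over.

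## References

1. N. Basilico, S. Coniglio, N. Gatti. Methods for finding leader–follower equilibria with multiple followers. arXiv:1707.02174, 2017.
2. M. Castiglioni, A. Marchesi, N. Gatti, S. Coniglio. Leadership in singleton congestion games: what is hard and what is easy. arXiv:1808.10209, 2018.
3. S. Coniglio, N. Gatti, A. Marchesi. Pessimistic leader-follower equilibria with multiple followers. *Proc. IJCAI 2017*, 171–177.
4. S. Coniglio, N. Gatti, A. Marchesi. Computing a pessimistic leader-follower equilibrium with multiple followers: the mixed-pure case. arXiv:1808.01438, 2018. Journal version: Computing a pessimistic Stackelberg equilibrium with multiple followers: the mixed-pure case. *Algorithmica* 82 (2020), 1189–1238.
5. V. Conitzer, T. Sandholm. Computing the optimal strategy to commit to. *Proc. ACM EC 2006*, 82–90.
6. G. De Nittis, A. Marchesi, N. Gatti. Computing the strategy to commit to in polymatrix games (extended version). arXiv:1807.11914, 2018.
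7. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
8. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.
9. L. G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Mathematics Doklady* 20 (1979), 191–194.
10. B. von Stengel, S. Zamir. Leadership games with convex strategy sets. *Games and Economic Behavior* 69 (2010), 446–457.
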